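\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Hausdorff content and weak convergence of singular integrals]
{Thickness in Hausdorff Content and Weak Convergence of Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact sets $E\subset\Rn$ with the following property: for every measure on $E$ with growth of order $s$ and every antisymmetric kernel of size $|x|^{-s}$, the truncated singular integrals converge weakly on the span of the characteristic functions of cubes, or of balls. For $s=n-1$ the criterion is the finiteness of a Wiener type integral. It replaces the directed porosity assumed by Chousionis, and it shows that the critical relative size of the holes is $(\log(1/r))^{-1/(n-1)}$. For general $s$ the criterion comes from a two-sided geometric estimate for the largest mutual energy of Frostman measures on two disjoint sets.
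\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $0<s\leq n$. The $s$-dimensional Hausdorff content of a set $X\subset\Rn$ is
$$h(X)=\inf\Big\{\sum_i r_i^s: X\subset\bigcup_i B(x_i,r_i)\Big\},$$
where $B(x,r)$ denotes a closed ball. Let $\cM(X)$ be the class of Frostman measures on $X$, that is, Radon measures $\mu$ with compact support in $X$ and $\mu(B(x,r))\leq r^s$ for all $x$ and $r$. By Frostman's lemma, the content of a Borel set is comparable to the largest mass of such a measure. We shall need a similar description of the largest mutual energy of two disjoint sets,
$$\cE(E_1,E_2)=\sup_{\mu_i\in\cM(E_i)}I(\mu_1,\mu_2),\qquad
I(\mu_1,\mu_2)=\iint\frac{d\mu_1(x)\,d\mu_2(y)}{|x-y|^s}.$$

\begin{df}
For $F\subset\Rn$ let
$$W_F(x)=\int_0^\infty\frac{h(F\cap B(x,r))}{r^s}\,\frac{dr}{r}.$$
A pair $(F_1,F_2)$ of compact sets is \emph{$\lambda$-thick} if $W_{F_2}\geq\lambda$ on $F_1$ and $W_{F_1}\geq\lambda$ on $F_2$. For $\lambda>0$ we put
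$$\gamma(\lambda;E_1,E_2)=\sup\{h(F_1\cup F_2):F_i\subset E_i,\ (F_1,F_2)\text{ is $\lambda$-thick}\}.$$
\end{df}

Section 2 is devoted to the following estimate.

\begin{thm}\label{energy}
There is $C=C(n,s)$ such that for all disjoint $E_1,E_2\subset\Rn$,
$$C^{-1}\cE(E_1,E_2)\leq\int_0^\infty\gamma(\lambda;E_1,E_2)\,d\lambda\leq C\,\cE(E_1,E_2).$$
\end{thm}

Our interest in $\cE$ comes from singular integrals. A finite Radon measure $\mu$ has \emph{$s$-growth} if $\mu(B(x,r))\leq C_\mu r^s$ for all $x$ and $r$. An \emph{$s$-kernel} is a Borel function $K:\Rn\setminus\{0\}\to\R$ with $K(-x)=-K(x)$ and $|K(x)|\leq C_K|x|^{-s}$. The truncated operators are
$$T_\varepsilon f(x)=\int_{|x-y|>\varepsilon}K(x-y)f(y)\,d\mu(y).$$
For a family $\cA$ of Borel sets, let $\cX_\cA$ be the linear span of their characteristic functions. We write $\cX_B$ for the family of closed balls and $\cX_Q$ for the family of half-open cubes parallel to the axes. Both spaces are dense in $L^2(\mu)$. The operators $T_\varepsilon$ \emph{converge weakly in} $\cX_\cA$ if the finite limit
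$$\lim_{\varepsilon\to0}\int (T_\varepsilon f)\,g\,d\mu$$
exists for all $f,g\in\cX_\cA$.

Mattila and Verdera \cite{MV} deduced weak convergence in $L^2(\mu)$ from the $L^2(\mu)$-boundedness of the maximal operator. Chousionis \cite[Theorem 1.4]{C} showed that a geometric hypothesis gives weak convergence in $\cX_Q$ and $\cX_B$ without any boundedness. Let $G(n,n-1)$ be the set of hyperplanes through the origin. Given $V\in G(n,n-1)$, a set $E$ is \emph{$V$-directed porous} if there is $c>0$ such that for all $x\in E$ and $r>0$,
\begin{equation}\label{hole}
B(y,cr)\subset B(x,r)\setminus E\quad\text{for some }y\in x+V.
\end{equation}
His theorem concerns $s=n-1$ and arbitrary $s$-kernels. It gives weak convergence in $\cX_Q$ when $\spt\mu$ is directed porous for the coordinate hyperplanes, and in $\cX_B$ when it is directed porous for all hyperplanes.

Porosity has since been removed at the price of other restrictions. Chousionis and Mattila \cite{CM} treated all measures with $(n-1)$-growth, for $C^1$ kernels with $|\nabla K(x)|\leq C|x|^{-n}$. Chousionis and Urba\'nski \cite{CU} treated all $s$ and all $s$-kernels, even in metric spaces, on a subspace of $\cX_B$ which depends on $\mu$. We keep all kernels and all test functions, and determine exactly which supports are admissible.

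\begin{thm}\label{main}
Let $0<s\leq n$, let $E\subset\Rn$ be compact, and let $\cA$ be a family of Borel sets, one of which contains $E$. The following are equivalent.
\begin{enumerate}
\item For every measure $\mu$ with $s$-growth and $\spt\mu\subset E$, and every $s$-kernel $K$, the operators $T_\varepsilon$ converge weakly in $\cX_\cA$.
\item For every $A\in\cA$,
$$\int_0^\infty\gamma(\lambda;E\cap A,E\setminus A)\,d\lambda<\infty.$$
\end{enumerate}
If $s=n-1$ and $\cA$ consists of cubes or balls, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item For every $A\in\cA$,
\begin{equation}\label{wiener}
\int_{\partial A}\int_0^1
\frac{h(B(z,r)\cap E\cap A)}{r^{n-1}}\,
\frac{h(B(z,r)\cap E\setminus A)}{r^{n-1}}\,
\frac{dr}{r}\,d\cH^{n-1}(z)<\infty.
\end{equation}
\end{enumerate}
\end{thm}

Compactness is no restriction for $\cX_Q$ and $\cX_B$, since only the part of $\mu$ on the supports of $f$ and $g$ matters. The two quotients in \eqref{wiener} are at most $1$. Hence \eqref{wiener} follows from the Beurling--Carleson type condition
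\begin{equation}\label{carleson}
\int_{\partial A}\log^+\frac{1}{\max\{\dist(z,E\cap A),\dist(z,E\setminus A)\}}\,d\cH^{n-1}(z)<\infty.
\end{equation}
This leads to the optimal form of the porosity hypothesis. Let $\mathcal V\subset G(n,n-1)$ and $\kappa>0$. We call $E$ \emph{$(\mathcal V,\kappa)$-logarithmically porous} if there is $r_0\in(0,1)$ such that \eqref{hole} holds with
$$c=\kappa\,(\log(1/r))^{-1/(n-1)}$$
for all $V\in\mathcal V$, $x\in E$ and $0<r<r_0$.

\begin{cor}\label{porous}
Let $s=n-1$. There are $\kappa_1,\kappa_2>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item Let $\mu$ have $s$-growth and $(\mathcal V,\kappa_1)$-logarithmically porous support, and let $K$ be an $s$-kernel. Then $T_\varepsilon$ converge weakly in $\cX_Q$ if $\mathcal V$ contains the coordinate hyperplanes, and in $\cX_B$ if $\mathcal V=G(n,n-1)$.
\item For each of $\cX_Q$ and $\cX_B$, weak convergence fails for some $s$-kernel and some measure with $s$-growth whose support is compact and $(G(n,n-1),\kappa_2)$-logarithmically porous.
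\end{enumerate}
\end{cor}

Part (i) contains the theorem of \cite{C}. Indeed, $V$-directed porosity with constant $c$ gives the constant $c/2$ for nearby hyperplanes, so the constants in that theorem are uniform by compactness. Part (ii) shows in particular that the smoothness of the kernels in \cite{CM} cannot be dropped, and that the subspace in \cite{CU} cannot be replaced by $\cX_B$.

Two remarks describe what happens for the other exponents.

\begin{rem}
If $s>n-1$ and $A$ is a cube or a ball, then condition (ii) of Theorem \ref{main} holds for every compact $E$. The $r$-neighbourhood of $\partial A$ has content $O(r^{s-n+1})$ as $r\to0$, so $\cE(E\cap A,E\setminus A)<\infty$ by \eqref{layer} below.
\end{rem}

\begin{rem}
If $s<n-1$, directed porosity is not sufficient. Let $Y\subset\R^{n-1}$ be a product of symmetric Cantor sets of dimension $s/(n-1)$, and let $E=Y\times\{0,\pm2^{-k}:k\geq1\}$. As a product of porous subsets of $\R$, this set is $V$-directed porous for every $V$. For large $k$ the pair $(Y\times\{2^{-k}\},Y\times\{-2^{-k}\})$ is $ck$-thick, and its content is at least $h(Y)>0$. Thus condition (ii) of Theorem \ref{main} fails for a cube.
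\end{rem}

\section{Thick pairs and the energy of Frostman measures}

In this section $C$ and the constants implicit in $\lesssim$ depend only on $n$ and $s$. Cubes are half-open, and $\ell(Q)$ is the side length of $Q$. We use the identity
\begin{equation}\label{layer}
I(\mu_1,\mu_2)=s\int\!\!\int_0^\infty\mu_2(B(x,r))\,\frac{dr}{r^{s+1}}\,d\mu_1(x)
\end{equation}
and three standard facts.
\begin{description}
\item[F1] If $\mu\in\cM(\Rn)$, then $\mu(X)\leq h(X)$. For every bounded Borel set $X$ there is $\mu\in\cM(X)$ with $\mu(X)\gtrsim h(X)$; see \cite[Theorem 8.8]{M}.
\item[F2] Let $\nu$ be a finite Borel measure, and consider a family of open balls $B$, of radii $r_B$, with $\nu(B)\gtrsim r_B^s$. Then $h(\bigcup 2B)\lesssim\nu(\bigcup B)$. This is the $5r$-covering theorem applied to the balls $2B$.
\item[F3] There are $3^n$ dyadic lattices such that every ball of radius $r$ lies in a cube $Q$ from one of them with $\ell(Q)\leq Cr$; see \cite[Section 3]{LN}.
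\end{description}
The right limit in $r$ of $h(X\cap B(x,r))$ is upper semicontinuous in $(x,r)$. For each $x$ it agrees with $h(X\cap B(x,r))$ outside a countable set of radii. Hence all integrals involving these contents are well defined.

The main task is to construct measures of large energy on thick pairs. The first lemma, a greedy variant of Frostman's construction, transfers a measure to a given set as far as the content of that set permits.

\begin{lm}\label{transfer}
Let $G$ be a bounded Borel set, $\sigma\in\cM(\Rn)$ and $\delta>0$. There is $\tau\in\cM(G)$ such that for all $x\in\Rn$ and $r\geq\delta$,
$$\tau(B(x,Cr))\gtrsim\min\{h(G\cap B(x,r)),\sigma(B(x,r))\}.$$
\end{lm}

\begin{proof}
After multiplying $\sigma$ by a constant we may assume that $\sigma(Q)\leq\ell(Q)^s$ for all cubes. Fix a lattice from (F3) and one of its side lengths $\ell_0\leq\delta$, and consider only its cubes of side at least $\ell_0$. Let $P$ range over the finitely many cubes of side $\ell_0$ which meet $G$. Choose $\omega_P\in\cM(G\cap P)$ with $\omega_P(P)\gtrsim h(G\cap P)$. We construct $\tau=\sum t_P\omega_P$, starting from $t_P=0$.

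The cubes are treated generation by generation, from side $\ell_0$ upwards. To treat $Q$, run once through the cubes $P\subset Q$ and increase each $t_P$ as far as the following constraints allow:
\begin{equation}\label{constraints}
t_P\leq1,\qquad\tau(R)\leq\ell(R)^s\ \text{ for }P\subset R\subset Q,\qquad\tau(Q)\leq\sigma(Q).
\end{equation}
They hold when the treatment of $Q$ begins, because the last one holds for the children of $Q$ and $\sigma(Q)\leq\ell(Q)^s$.

When the treatment ends, one of the constraints is an equality for every $P\subset Q$. So either $\tau(Q)=\sigma(Q)$, or every $P\subset Q$ with $t_P<1$ lies in a cube $R\subset Q$ with $\tau(R)=\ell(R)^s$. In the second case, cover $G\cap Q$ by the maximal such cubes $R$ and by the remaining sets $G\cap P$. This gives $h(G\cap Q)\lesssim\tau(Q)$. In both cases
\begin{equation}\label{dyadic}
\tau(Q)\gtrsim\min\{h(G\cap Q),\sigma(Q)\}.
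\end{equation}

The numbers $t_P$ increase to limits. The limiting measure satisfies \eqref{dyadic} and $\tau(Q)\leq\ell(Q)^s$ for all the cubes considered. Therefore $\tau(B(x,r))\lesssim r^s$ for $r\geq\ell_0$. The same holds for $r<\ell_0$, since $\tau\leq\sum\omega_P$. It remains to add the measures obtained from the $3^n$ lattices and divide by a constant.
\end{proof}

Next we run Frostman's construction with Lipschitz reduction factors. This avoids losses at the boundaries of cubes.

\begin{lm}\label{weights}
Let $F$ be compact. There are a finite measure $\mu$ on $F$ and functions $0<\pi_0\leq\pi_1\leq\dots\leq1$ on $\Rn$, with $\pi_k\equiv1$ for large $k$, such that the following hold for $\nu_k=\pi_k^{-1}\mu$, all $k\geq0$ and all $x\in\Rn$.
\begin{description}
\item[P1] $\pi_{k+1}\lesssim\pi_k$, and $\log\pi_k$ is $C2^{-k}$-Lipschitz.
\item[P2] $\nu_k(B(x,2^k))\leq2^{ks}$, and $\nu_0(B(x,r))\leq r^s$ for $r\leq1$.
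\item[P3] There is a Borel set $U$ with
$$F\cap B(x,2^k)\subset U\subset B(x,C_12^k),\qquad h(U)\lesssim\nu_k(U),$$
where $C_1=5+\sqrt n$.
\end{description}
\end{lm}

\begin{proof}
For the unit cubes $P$ of the integer lattice, choose $\omega_P\in\cM(F\cap P)$ with $\omega_P(P)\gtrsim h(F\cap P)$. Put $\nu_0=3^{-n}\sum\omega_P$. Then (P2) holds for $k=0$.

Let $D=D(n)$ be such that every ball is covered by $D$ balls of half its radius. For $k\geq1$ define
\begin{gather*}
S_k=\{z:\nu_{k-1}(B(z,2^{k+1}))>2^{ks}\},\\
\rho_k(y)=D^{-(1-2^{-k}\dist(y,S_k))_+},\qquad\nu_k=\rho_k\nu_{k-1},
\end{gather*}
with $\rho_k\equiv1$ if $S_k$ is empty. If $\nu_{k-1}(B(x,2^k))>2^{ks}$, then $B(x,2^k)\subset S_k$, and by induction
$$\nu_k(B(x,2^k))=D^{-1}\nu_{k-1}(B(x,2^k))\leq2^{(k-1)s}.$$
This proves (P2). Since $\nu_0$ is finite, $S_k$ is empty for large $k$. Put $\pi_k=\prod_{j>k}\rho_j$ and $\mu=\pi_0\nu_0$, so that $\mu=\pi_k\nu_k$. We have $D^{-1}\leq\rho_j\leq1$, and $\log\rho_j$ is $2^{-j}\log D$-Lipschitz. This gives (P1).

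For (P3) we assign a set $U_y$ to every $y\in F\cap B(x,2^k)$. Suppose first that $\rho_j(y)=1$ for all $1\leq j\leq k$. Let $U_y=F\cap P$, where $P$ is the unit cube containing $y$. The Lipschitz bounds give $\rho_1\cdots\rho_k\gtrsim1$ on $P$, and so $h(U_y)\lesssim\nu_k(U_y)$.

Otherwise let $j\leq k$ be the largest index with $\rho_j(y)<1$, and let $U_y$ be the open ball with centre $y$ and radius $4\cdot2^j$. Since $\dist(y,S_j)<2^j$, we have $\nu_{j-1}(U_y)>2^{js}$. The product $\rho_{j+1}\cdots\rho_k$ equals $1$ at $y$, and its logarithm is $C2^{-j}$-Lipschitz. Hence $\rho_j\cdots\rho_k\gtrsim1$ on $U_y$, and $\nu_k(U_y)\gtrsim2^{js}$.

Take $U=\bigcup U_y$. Distinct sets of the first kind are disjoint, and (F2) applies to those of the second kind. Thus $h(U)\lesssim\nu_k(U)$.
\end{proof}

At scale $2^k$ the measure $\mu$ may be smaller than the content by the factor $\pi_k$. We recover this factor by concentrating $\mu$ at random.

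\begin{lm}\label{random}
Let $F$ be compact and $\delta>0$. There are $\mu\in\cM(F)$ with $\mu(F)\gtrsim h(F)$ and a random Borel function $\xi\geq0$, with finitely many possible outcomes, such that $\sigma=\xi\mu$ always belongs to $\cM(F)$ and
\begin{equation}\label{palm}
\Ex\big[\xi(x)\min\{a,\sigma(B(x,Cr))\}\big]\gtrsim a
\end{equation}
whenever $x\in F$, $r\geq\delta$ and $0\leq a\leq h(F\cap B(x,r))$.
\end{lm}

\begin{proof}
By scaling, assume that $\delta=1$. Take $\mu,\pi_k,\nu_k$ from Lemma \ref{weights}. By (P2), $\mu(B(x,r))\lesssim r^s$. By (P3) with $k$ large, $\mu(F)\gtrsim h(F)$. It suffices to obtain the growth bound for $\sigma$ up to a constant, since $\mu$ may be divided by a constant at the end.

We use the following antithetic coupling.
\begin{itemize}
\item[($*$)] Suppose that finitely many random functions $\xi_j\geq0$ are given, each with finitely many outcomes and with mass $\int\xi_j\,d\mu\leq b$. They can be coupled so that the total mass never exceeds its expectation by more than $b$.
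\end{itemize}
To see this, we arrange inductively that the values of the total mass lie in an interval of length $b$. Realize the functions already coupled as a step function of a uniform variable $t\in(0,1)$, with total mass nondecreasing in $t$. Realize the next function with mass nonincreasing in $t$. Between any two values of $t$, the two masses change in opposite directions and by at most $b$ each. Their sum therefore changes by at most $b$. This proves ($*$).

Fix $M=2^m$, depending only on $s$, with $M^s\geq4$. Choose $N$ with $\pi_{mN}\equiv1$ and $M^N>\operatorname{diam}F$. Consider the cubes of sides $1,M,\dots,M^N$ in an integer translate of the standard $M$-adic lattice. For $\ell(Q)=M^i$ put $\pi(Q)=\sup_Q\pi_{mi}$. Then $\pi(Q')\leq\pi(Q)\leq1$ for $Q'\subset Q$, and (P2) gives
\begin{equation}\label{weighted}
\mu(Q)\leq C_2\,\pi(Q)\ell(Q)^s.
\end{equation}
We construct random functions $\xi_Q\geq0$ on $Q$ with three properties.
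\begin{description}
\item[R1] $\Ex\,\xi_Q=1/\pi(Q)$ on $Q$, and $\xi_Q\leq1/\pi_0$.
\item[R2] $\int_R\xi_Q\,d\mu\leq2C_2\ell(R)^s$ for every cube $R\subset Q$.
\item[R3] $\Ex[\xi_Q(x)\xi_Q(y)]\geq(2\pi(Q)\pi(R))^{-1}$ if $x,y\in R\subset Q$.
\end{description}
For a unit cube take $\xi_Q=1/\pi(Q)$. Now let $Q$ be larger. For each child $Q'$, let $\xi'_{Q'}$ be $\xi_{Q'}$ multiplied by an independent variable which equals $1$ with probability $\pi(Q')/\pi(Q)$ and $0$ otherwise. Colour the children independently with two equally likely colours. Given the colouring, couple the functions $\xi'_{Q'}$ within each colour class by ($*$), with $b=2C_2(\ell(Q)/M)^s$, and let the two classes be independent. Define $\xi_Q=\xi'_{Q'}$ on $Q'$.

The conditional law of each $\xi'_{Q'}$ does not depend on the colouring, and (R1) follows. By \eqref{weighted},
$$\int_Q\xi_Q\,d\mu\leq\frac{\mu(Q)}{\pi(Q)}+2b\leq2C_2\ell(Q)^s.$$
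Together with the inductive hypothesis this is (R2). If $x,y$ lie in the same child $Q'$, the expectation in (R3) is $\pi(Q')/\pi(Q)$ times the one for $\xi_{Q'}$. So (R3) is inherited; for $R=Q$ we also use $\pi(Q')\leq\pi(Q)$. If $x,y$ lie in different children, then $R=Q$. These children have different colours with probability $1/2$, so the expectation is at least $\frac12\pi(Q)^{-2}$. This proves (R3).

Now choose the lattice at random, as in \cite{NTV}, with translation uniform in $\{0,\dots,M^N-1\}^n$. At most $2^n$ of its cubes $Q$ of side $M^N$ meet $F$, and they have $\pi(Q)=1$. Put $\xi=\xi_Q$ on them, independently for different cubes, and $\xi=0$ elsewhere. Then $\sigma=\xi\mu$ satisfies $\sigma(B(x,r))\lesssim r^s$. This follows from (R2) for $r\geq1$, and from $\sigma\leq\nu_0$ for $r<1$.

We claim that
\begin{equation}\label{corr}
\Ex[\xi(x)\xi(y)]\gtrsim\frac1{\pi_k(y)}\qquad\text{for }x,y\in F,\ |x-y|\leq C_12^k.
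\end{equation}
Let $i$ be the least integer with $M^i\geq2n(C_12^k+1)$, so that $0\leq mi-k\leq C$. If $i\leq N$, the points $x,y$ lie in different cubes of side $M^i$ with probability at most $n(|x-y|+1)M^{-i}\leq1/2$. When they lie in the same cube $R$, (P1) gives $\pi(R)\lesssim\pi_k(y)$, and \eqref{corr} follows from (R3). If $i>N$, then $\pi_k\gtrsim\pi_{mi}=1$. The left side of \eqref{corr} is always at least $1/2$, by (R3) or by independence, so the claim holds in this case too.

Finally let $x,r,a$ be as in the statement, with $a>0$. Choose $k\geq0$ with $r\leq2^k<2r$, and take $U$ from (P3). By \eqref{corr},
$$\Ex[\xi(x)\sigma(U)]=\int_U\Ex[\xi(x)\xi(y)]\,d\mu(y)\gtrsim\nu_k(U).$$
Both $a$ and $\sigma(U)$ are $\lesssim h(U)\lesssim\nu_k(U)$. Hence
$$\min\{a,\sigma(U)\}=\frac{a\,\sigma(U)}{\max\{a,\sigma(U)\}}\gtrsim\frac{a\,\sigma(U)}{\nu_k(U)}.$$
As $U\subset B(x,2C_1r)$, this proves \eqref{palm}.
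\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We omit $E_1,E_2$ from the notation.

\emph{The upper bound for $\cE$.} We use the smallest-last ordering from graph theory; see \cite{MB}. Let $\mu_i\in\cM(E_i)$. The two supports are at positive distance. Partition them into finitely many Borel pieces so small that $|x-y|$ varies by at most a factor $2$ on each product of pieces from opposite sides. By inner regularity, shrink the pieces to compact sets $X_v$ while keeping at least half of the energy.

Let $m_v=(\mu_1+\mu_2)(X_v)$. For pieces on opposite sides let $k_{vw}$ be the minimum of $|x-y|^{-s}$ on $X_v\times X_w$, and let $k_{vw}=0$ otherwise. Remove the pieces one at a time. At each step remove a piece $X_v$ for which $\sum_w k_{vw}m_w$, summed over the pieces still present, is smallest, and call this value $p_v$. Every pair is counted once, so
$$I(\mu_1,\mu_2)\lesssim\sum_v m_vp_v=\int_0^\infty\sum_{p_v\geq\lambda}m_v\,d\lambda.$$
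Given $0<\lambda\leq\max p_v$, stop just before the first removal with $p_v\geq\lambda$. Let $F_i\subset E_i$ be the unions of the pieces present. For $x\in F_1$,
$$\lambda\leq\int_{F_2}\frac{d\mu_2(y)}{|x-y|^s}\leq s\,W_{F_2}(x),$$
and likewise for $x\in F_2$. Thus $(F_1,F_2)$ is $\lambda/s$-thick. It contains all the pieces with $p_v\geq\lambda$, so their total mass is at most $2\gamma(\lambda/s)$. Therefore $\cE\lesssim\int_0^\infty\gamma$.

\emph{The lower bound for $\cE$.} Let $\theta=\theta(n,s)\leq1/2$ be small. For $1\leq j\leq J$ let $(F_1^j,F_2^j)$ be a $\lambda_j$-thick pair, with $F_i^j\subset E_i$ and $\lambda_j>0$. Put $F^j=F_1^j\cup F_2^j$ and $t_j=h(F^j)$. We show that
\begin{equation}\label{lacunary}
\sum_{j=1}^J\lambda_jt_j\lesssim\cE\qquad\text{if all }t_j>0\text{ and }t_{j-1}\leq\theta t_j\text{ for }j\geq2.
\end{equation}
This suffices. Indeed, for $k\in\mathbb Z$ let $L_k$ be the supremum of those $\lambda$ for which some $\lambda$-thick pair in $(E_1,E_2)$ has content in $[2^k,2^{k+1})$, with $L_k=0$ if there is none. Then $\int_0^\infty\gamma\leq\sum_k2^{k+1}L_k$. Splitting the integers $k$ into boundedly many residue classes and applying \eqref{lacunary} bounds this sum by $C\cE$.

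Let $G_i=\bigcup_jF_i^j$ and $\delta=\dist(G_1,G_2)>0$. For a measure $\sigma$, a number $L\geq1$ and $x\in G_i$, put
$$u_L^\sigma(x)=\int_\delta^\infty\min\{h(G_{3-i}\cap B(x,r)),\sigma(B(x,Lr))\}\,\frac{dr}{r^{s+1}}.$$
Let $L$ be the dilation constant in \eqref{palm}. We construct measures $0=\sigma^0\leq\sigma^1\leq\dots\leq\sigma^J$ on $G_1\cup G_2$ with
\begin{equation}\label{induction}
\sigma^j(B(x,r))\leq2r^s,\qquad\sigma^j(\Rn)\leq\sum_{l\leq j}t_l,
\end{equation}
and
\begin{equation}\label{gain}
\int u_{3L}^{\sigma^j}\,d(\sigma^j-\sigma^{j-1})\gtrsim\lambda_jt_j.
\end{equation}

Suppose that $\sigma^{j-1}$ is given. Call an open ball $B$ \emph{heavy} if $\sigma^{j-1}(B)>r_B^s$. Let $Z$ be the union of the heavy balls and $Z'$ the union of their doubles. By (F2) and \eqref{induction}, $h(Z')\lesssim\theta t_j$.

Apply Lemma \ref{random} to $F^j$ and $\delta$. If $\theta$ is small enough, the resulting measure $\mu$ satisfies
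$$\mu(F^j\setminus Z')\geq\mu(F^j)-h(Z')\gtrsim t_j.$$
For $x\in F_i^j$ use \eqref{palm} with $a=h(F_{3-i}^j\cap B(x,r))$, a quantity which vanishes for $r<\delta$. Integration in $r$ gives
$$\Ex[\xi(x)u_L^{\xi\mu}(x)]\gtrsim W_{F_{3-i}^j}(x)\geq\lambda_j.$$
Integrating over $F^j\setminus Z'$ with respect to $\mu$, we find an outcome $\sigma\in\cM(F^j)$ with
\begin{equation}\label{outcome}
\int_{F^j\setminus Z'}u_L^\sigma\,d\sigma\gtrsim\lambda_jt_j.
\end{equation}

Put $\sigma^j=\sigma^{j-1}+\sigma|_{\Rn\setminus Z}$. Heavy balls receive no new mass, and any other open ball has mass at most $2r_B^s$. Also $\sigma(\Rn)\leq t_j$. Hence \eqref{induction} holds.

If $x\notin Z'$, a heavy ball which meets $B(x,r)$ has radius less than $r$, and so it lies in $B(x,3r)$. By (F1) and (F2),
$$\sigma(Z\cap B(x,r))\leq h(Z\cap B(x,r))\lesssim\sigma^{j-1}(B(x,3r)).$$
Therefore $\sigma(B(x,r))\lesssim\sigma^j(B(x,3r))$ for all $r$, and $u_L^\sigma(x)\lesssim u_{3L}^{\sigma^j}(x)$. Now \eqref{gain} follows from \eqref{outcome}.

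Let $\sigma^*=\frac12\sigma^J\in\cM(G_1\cup G_2)$. Summing \eqref{gain}, we get
$$\sum_j\lambda_jt_j\lesssim\int u_{3L}^{\sigma^*}\,d\sigma^*.$$
Lemma \ref{transfer}, applied at radius $3Lr$, gives $\tau_i\in\cM(G_i)$ such that
$$\min\{h(G_i\cap B(x,r)),\sigma^*(B(x,3Lr))\}\lesssim\tau_i(B(x,Cr))\qquad\text{for }r\geq\delta.$$
By \eqref{layer},
$$\int u_{3L}^{\sigma^*}\,d\sigma^*\lesssim I(\sigma^*|_{G_1},\tau_2)+I(\tau_1,\sigma^*|_{G_2})\leq2\cE.$$
This proves \eqref{lacunary}.
\end{proof}

\section{Necessary and sufficient criteria for weak convergence}

We first relate weak convergence to the energy. The sufficiency below is the argument of \cite[Theorem 3.1]{C}. The necessity uses exponentials as Schur multipliers, a device which also appears in \cite{LT}.

\begin{thm}\label{reduction}
Condition (i) of Theorem \ref{main} holds if and only if $\cE(E\cap A,E\setminus A)<\infty$ for every $A\in\cA$.
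\end{thm}

\begin{proof}
Suppose that these energies are finite, and let $\mu$ and $K$ be as in (i). By inner regularity, $I(\mu|_A,\mu|_{\Rn\setminus A})<\infty$ for every $A\in\cA$. For $A,A'\in\cA$,
$$\int(T_\varepsilon\chi_A)\chi_{A'}\,d\mu=\iint_{A'\times A}\chi_{\{|x-y|>\varepsilon\}}K(x-y)\,d\mu(x)\,d\mu(y).$$
The part over $(A\cap A')^2$ vanishes by antisymmetry. In the remaining part, $x$ and $y$ are separated by $A$ or by $A'$, so $K(x-y)$ is integrable there. The limit exists by dominated convergence.

Conversely, assume (i) and suppose that $\cE(E\cap A,E\setminus A)=\infty$ for some $A\in\cA$. Choose $\mu_1^k\in\cM(E\cap A)$ and $\mu_2^k\in\cM(E\setminus A)$ with $I(\mu_1^k,\mu_2^k)\geq8^k$. The measures $\mu_i=\sum_{k\geq1}2^{-k}\mu_i^k$ have $s$-growth, they are concentrated on $E\cap A$ and $E\setminus A$ respectively, and $I(\mu_1,\mu_2)=\infty$.

Let $\mathcal K$ be the Banach space of continuous $s$-kernels with the norm $\sup|x|^s|K(x)|$. For each $\varepsilon>0$,
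$$\Lambda_\varepsilon(K,f_1,f_2)=\iint_{|x-y|>\varepsilon}K(x-y)f_1(x)f_2(y)\,d\mu_1(x)\,d\mu_2(y)$$
is a bounded trilinear form on $\mathcal K\times C(E)\times C(E)$. Let $A_0\in\cA$ contain $E$. For $f_1,f_2\geq0$, the measure $\mu=f_1\mu_1+f_2\mu_2$ has $s$-growth, and antisymmetry gives
$$\int(T_\varepsilon\chi_{A_0})\chi_A\,d\mu=\Lambda_\varepsilon(K,f_1,f_2).$$
By (i), $\sup_\varepsilon|\Lambda_\varepsilon(K,f_1,f_2)|<\infty$. By linearity this holds for all $f_1,f_2\in C(E)$. The Banach--Steinhaus theorem, applied to each variable in turn, shows that $\Lambda=\sup_\varepsilon\|\Lambda_\varepsilon\|$ is finite.

For $\zeta\in\Rn$ take $K(z)=|z|^{-s}\sin(\zeta\cdot z)$. Since
$$\sin(\zeta\cdot(x-y))=\sin(\zeta\cdot x)\cos(\zeta\cdot y)-\cos(\zeta\cdot x)\sin(\zeta\cdot y),$$
we obtain
$$\iint_{|x-y|>\varepsilon}\frac{\sin^2(\zeta\cdot(x-y))}{|x-y|^s}\,d\mu_1(x)\,d\mu_2(y)\leq2\Lambda.$$
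Average over a centred Gaussian vector $\zeta$ with covariance $R^2$ times the identity. The numerator becomes $\frac12(1-e^{-2R^2|x-y|^2})$. Letting $R\to\infty$ and $\varepsilon\to0$ gives $I(\mu_1,\mu_2)\leq4\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{energy} and \ref{reduction} show that (i) and (ii) are equivalent. Now let $s=n-1$, let $A$ be a cube or a ball, and allow constants to depend on $A$. Put $E_1=E\cap A$, $E_2=E\setminus A$ and $\sigma=\cH^{n-1}|_{\partial A}$. Then $\sigma(B(z,r))\lesssim r^s$ for all balls, and $\sigma(B(z,r))\gtrsim r^s$ for $z\in\partial A$ and $r\leq1$. Denote the integral in \eqref{wiener} by $\mathcal W$. It suffices to prove
\begin{equation}\label{twosided}
\mathcal W\lesssim\cE(E_1,E_2)\lesssim\mathcal W+h(E)^2.
\end{equation}

Define
$$k(x,y)=\int_0^1\sigma(B(x,r)\cap B(y,r))\,\frac{dr}{r^{2s+1}}.$$
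For $\mu_i\in\cM(E_i)$, Fubini's theorem gives
\begin{equation}\label{fubini}
\iint k\,d\mu_1\,d\mu_2=\int\!\!\int_0^1\mu_1(B(z,r))\,\mu_2(B(z,r))\,\frac{dr}{r^{2s+1}}\,d\sigma(z).
\end{equation}
Only radii $r\geq|x-y|/2$ contribute to $k$, so $k(x,y)\lesssim|x-y|^{-s}$.

Suppose that $x\in A$, $y\notin A$ and $|x-y|\leq1/4$. The segment $[x,y]$ contains a point $z\in\partial A$. For $2|x-y|\leq r\leq4|x-y|$ we have $B(z,r/2)\subset B(x,r)\cap B(y,r)$. Hence $k(x,y)\gtrsim|x-y|^{-s}$. By (F1), the right side of \eqref{fubini} is at most $\mathcal W$. Pairs with $|x-y|>1/4$ contribute at most $4^sh(E)^2$ to $I(\mu_1,\mu_2)$. This proves the second inequality in \eqref{twosided}.

For the first, apply Lemma \ref{transfer} to each $E_i$ and a small multiple of $\sigma$. We get $\mu_i\in\cM(E_i)$ with
$$\mu_i(B(z,Cr))\gtrsim h(E_i\cap B(z,r))\qquad\text{for }z\in\partial A,\ \delta\leq r\leq1.$$
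Identity \eqref{fubini} and the upper bound for $k$ remain true when both $r$-integrals are extended to $(0,\infty)$. So the part of $\mathcal W$ with $r\geq\delta$ is $\lesssim I(\mu_1,\mu_2)\leq\cE(E_1,E_2)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{porous}]
Write $d=n-1$, and let $|\cdot|$ also denote Lebesgue measure in $\R^d$. The constants $c,c_1,c_2$ depend only on $n$.

(i) Logarithmic porosity passes to subsets, so we may assume that $E=\spt\mu$ is compact. Let $A$ be a cube or a ball, according to the case. Its boundary is a union of $2n$ sets $\psi([0,R]^d)$, where $\psi$ parametrizes a face of $A$, or the radial projection of a face of the circumscribed cube. The bi-Lipschitz constants depend only on $n$. Put $u(z)=\dist(\psi(z),E)$. By \eqref{carleson}, it suffices to show that $\log^+(1/u)$ is integrable on $[0,R]^d$.

Let $Q$ be a dyadic subcube of $[0,R]^d$ of side $\ell=2^{-k}R$, with $k$ large, and let $p$ be the image of its centre. For a suitable $c_1$ and $r=c_1\ell$ we have $\partial A\cap B(p,2r)\subset\psi(Q)$. Put $\delta_k=\frac14\kappa_1rk^{-1/d}$. We claim that
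\begin{equation}\label{large}
\sup_Qu\geq\delta_k.
\end{equation}
We may suppose that $|x-p|<\delta_k$ for some $x\in E$. Let $V$ be the direction of the tangent plane of $\partial A$ at $p$. For large $k$ we have $\log(1/r)\leq k$, so there is $y\in x+V$ with $B(y,4\delta_k)\subset B(x,r)\setminus E$. The point $p+y-x$ lies within $O(r^2/R)$ of some $p'\in\partial A\cap B(p,2r)$. For large $k$ this gives $|p'-y|\leq2\delta_k$, and \eqref{large} follows.

Let $v(t)=|\{u<t\}|$. If $Q$ meets $\{u<\delta_k/4\}$, then by \eqref{large} it contains a point where $u=\delta_k/2$. Since $u$ is Lipschitz,
$$|Q\cap\{\delta_k/4\leq u<\delta_k\}|\geq c\,\delta_k^d=c_2\kappa_1^d\,|Q|/k.$$
Choose $\kappa_1$ so that $c_2\kappa_1^d\geq5$. Sum over these cubes and use $\delta_{k+2}\leq\delta_k/4$. For large $k$ we get
$$v(\delta_k)\geq(1+5/k)\,v(\delta_k/4)\geq(1+2/k)^2\,v(\delta_{k+2}).$$
Thus $k^2v(\delta_k)$ is bounded and $\sum v(\delta_k)<\infty$. As $\delta_k/\delta_{k+1}\leq4$, the function $\log^+(1/u)$ is integrable.

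(ii) For $k\geq1$ let $m_k$ be the least integer with $2^{dm_k}\geq8k$. At step $k$, mark the lower corner subcube of side $2^{-k-m_k}$ in every dyadic cube of side $2^{-k}$ in $[0,1)^d$. Say that a dyadic subcube of $[0,1)^d$ \emph{survives} if it is contained in no marked cube. Let $Z_N$ be the union of the surviving cubes of side $2^{-N}$.

The set $Z_N$ contains every point which avoids the cubes marked at steps $1,\dots,N$. Avoiding those of step $k$ is an increasing event in the binary digits of the point, of probability at least $1-1/(8k)$. By Harris's inequality \cite{H}, the probability of an intersection of increasing events in independent bits is at least the product of their probabilities. Hence
\begin{equation}\label{harris}
|Z_N|\geq\prod_{k=1}^N\Big(1-\frac1{8k}\Big)\geq cN^{-1/8}.
\end{equation}

Let $Y\subset[0,1]^n$ be the product of $n$ symmetric Cantor sets of dimension $d/n$. Its natural measure has $d$-growth. For each surviving cube $Q$, of side $\ell$, place a translate of $\ell Y$ in $\overline Q\times[\ell,2\ell]$ and another in $\overline Q\times[-2\ell,-\ell]$. Let $E$ be the closure of the union of all these copies.

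Give each copy of side $2^{-N}$ its natural measure, with mass $2^{-Nd}$. Let $\mu_N^+$ and $\mu_N^-$ be the sums of these measures over the upper and the lower copies. They have $d$-growth uniformly in $N$. By the Cauchy--Schwarz inequality and \eqref{harris},
$$I(\mu_N^+,\mu_N^-)\geq c\sum_{k=1}^N2^{kd}\sum_{\ell(Q)=2^{-k}}|Z_N\cap Q|^2\geq cN|Z_N|^2\longrightarrow\infty.$$
So $\cE(E\cap A,E\setminus A)=\infty$ for $A=[-2,2)^d\times[0,4)$. By Theorem \ref{reduction}, weak convergence in $\cX_Q$ fails for some measure on $E$ and some kernel.

It remains to check the porosity of $E$. The factors of $Y$ are porous subsets of $\R$. Hence, given any copy of $Y$, every segment of length $t$ has a subsegment of length $ct$ at distance at least $ct$ from that copy. If the last coordinate of a point $p$ satisfies $|p_n|\geq t$, then $B(p,t/2)$ meets a bounded number of copies and no other part of $E$. Passing to subsegments a bounded number of times, we find, for every $V\in G(n,n-1)$,
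\begin{equation}\label{high}
B(y,ct)\subset B(p,t/2)\setminus E\quad\text{for some }y\in p+V.
\end{equation}

Let $x\in E$ and $V\in G(n,n-1)$, and let $r$ be small. Choose $k$ with $2^{-k}\leq r/(8\sqrt n)<2^{1-k}$. Then
$$\delta:=2^{-k-m_k}\geq c\,r(\log(1/r))^{-1/d}.$$
Let $\Delta=(x+V)\cap B(x,r/2)$. If some $p\in\Delta$ has $|p_n|\geq\delta/4$, then \eqref{high} with $t=\delta/4$ gives the required hole.

Otherwise $\Delta$ lies in the slab $\{|p_n|<\delta/4\}$. Its projection to $\R^d$ then contains a ball of radius $r/4$, and hence a dyadic cube of side $2^{-k}$. Let $Q'$ be the lower corner subcube of side $\delta$ of that cube. It is either marked or disjoint from $[0,1)^d$. In both cases the open box $\operatorname{int}Q'\times(-\delta,\delta)$ misses $E$. If $y\in\Delta$ projects to the centre of $Q'$, then $B(y,\delta/4)\subset B(x,r)\setminus E$. Thus $E$ is $(G(n,n-1),c)$-logarithmically porous.

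For $\cX_B$, let $\Phi$ be the inversion in the unit sphere centred at $(0,\dots,0,-10)$. It maps the upper half-space onto an open ball and is bi-Lipschitz near $E$. So the energy of $\Phi(E)$ across the boundary of this ball is infinite. Given $x\in E$ and $V$, take a hole in $B(x,cr)$ centred on $x+D\Phi(x)^{-1}V$. Its image contains a ball of comparable radius whose centre is within $O(r^2)$ of $\Phi(x)+V$. For small $r$ this error is negligible compared with the radius. Therefore $\Phi(E)$ is also logarithmically porous for all hyperplanes, with a constant depending only on $n$. Theorem \ref{reduction} completes the proof.
\end{proof}

\end{document}
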